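# Unwinding the Local-Ratio Stack over Many Matroids: A One-Pass (k+ε)-Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paz and Schwartzman used a local-ratio stack to obtain a one-pass $(2+\varepsilon)$-approximation for weighted matching. Garg, Jordan and Svensson extended this to the intersection of two matroids. They showed that their analysis cannot handle three matroids, and conjectured a $(k+\varepsilon)$-approximation for $k$ matroids. We prove the conjecture, improving the best known ratio from about $4k$ to $k+\varepsilon$. The algorithm is deterministic, runs in polynomial time, and also handles $k$-matchoids and linear matroid $k$-parity. For monotone and non-monotone submodular objectives, we improve the ratio from $4k+O(1)$ to $k+O(\sqrt k)$. Finally, we prove unconditionally that no one-pass semi-streaming algorithm beats $(k-1)/4$, even for unweighted $k$-dimensional matching.

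## 1. Introduction

### The problem

The elements of a set $E$ arrive one at a time, in an adversarial order fixed in advance. After one pass we must output a feasible set $T$ that approximately maximizes an objective $f:2^E\to\mathbb R_{\ge0}$. We consider two kinds of constraint.

* **$k$-matchoid.** There are matroids $M_i$ on subsets $E_i\subseteq E$, and each element lies in at most $k$ of the $E_i$. A set $T$ is feasible if $T\cap E_i$ is independent in $M_i$ for every $i$. Each element arrives with the list of its matroids, and each matroid has an independence oracle. This class contains the intersection of $k$ matroids and $b$-matching in $k$-uniform hypergraphs.
* **Linear $k$-parity.** Each element is a list of at most $k$ vectors over a field. A set is feasible if all its vectors, counted with multiplicity, are linearly independent.

The objective is given by a value oracle. Our algorithms query oracles only on stored elements. Let $\rho$ be the largest size of a feasible set. A *semi-streaming* algorithm uses $O(\rho\operatorname{polylog}|E|)$ space for fixed $k$ and $\varepsilon$. We assume that some upper bound $R\ge\rho$ is known; $R=|E|$ suffices.

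### Previous results

Greedy gives a $k$-approximation for unit weights. For weighted matching, Paz and Schwartzman [PS17] obtained $2+\varepsilon$, and Ghaffari and Wajc [GW19] reduced the space. Assadi, Jiang and Xiang [AJX26] proved that the factor 2 is optimal.

Garg, Jordan and Svensson [GJS23] obtained $2+\varepsilon$ for two arbitrary matroids. They showed that the usual greedy unwinding of the stack has unbounded ratio, and used matroid kernels instead. They also showed that the kernel argument fails for three matroids, and conjectured that the stack nevertheless contains a $(k+\varepsilon)$-approximation for every $k$.

The table gives the best previous ratios for general $k$; see also the 2026 summary in [BFLS26, Table 1]. Additive $\varepsilon$ terms are omitted.

| Objective | Previous | This paper | At $k=3$ |
|---|---|---|---|
| Linear | $k^2$ [CS14]; $2k+2\sqrt{k(k-1)}-1$ for $k$ matroids [Bad11, CK15]; $4k$ for matchoids [CGQ15] | $k$ | $9\to3$ |
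| Monotone submodular | $4k$ [CK15, CGQ15] | $k+2\sqrt k+1$ | $12\to7.47$ |
| Non-negative submodular | $2k+2\sqrt{k(k+1)}+1$ [FKK18] | $k+2\sqrt{k+1}+2$ | $13.93\to9$ |

The previous $O(k)$ bounds do not cover $k$-parity, where the $O(k\log k)$ bound of [HKFK20] applies.

Better bounds were known in special cases:

* Levin and Wajc [LW21] obtained our $k=2$ submodular ratios for graph matchings. The monotone ratio on simple graphs has since been improved to $4.525$ [HMY26].
* [GJS23] obtained our $k=2$ monotone ratio for the intersection of two matroids.
* Huang and Sellier [HS21] obtained our three ratios for hypergraph $b$-matching together with *one* arbitrary matroid.
* For a single matroid, see [FLNSZ22] and the recent preprint [NO26], whose full text was not available to us. We claim no improvement for $k=1$.

On the hardness side, Feldman, Norouzi-Fard, Svensson and Zenklusen [FNSZ22] proved a lower bound of $k-\varepsilon$ when the algorithm has only one oracle for the whole intersection. When the individual matroids are accessible, they showed that ratio $o(k/\log k)$ requires memory superpolynomial in $k$. Hardness of order $k$ was known for polynomial-time algorithms under a complexity assumption [LST25].

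### New results

Let $0<\varepsilon\le1$ and $\Lambda=\log\frac{2kR}{\varepsilon\rho}$. Theorems 1 and 2 hold for both $k$-matchoids and linear $k$-parity. The algorithms make one pass and use polynomially many arithmetic operations and oracle calls.

**Theorem 1.** For linear objectives there is a deterministic $(k+\varepsilon)$-approximation that stores $O(k\varepsilon^{-1}\rho\Lambda)$ elements.

This proves the conjecture of [GJS23]. By [AJX26], it also gives the optimal ratio for weighted 2-matchoids and weighted linear matroid parity, since both contain graph matching. If $R=O(\rho)$ and $k,\varepsilon$ are fixed, only $O(\rho)$ elements are stored.

**Theorem 2.** Storing $O(\sqrt k\,\rho\Lambda)$ elements, one can achieve

* (a) ratio $(\sqrt k+1)^2+\varepsilon$, deterministically, for monotone submodular $f$;
* (b) ratio $(\sqrt{k+1}+1)^2+\varepsilon$, in expectation, for non-negative submodular $f$.

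**Theorem 3.** Fix $k$ and $1\le\beta<\frac12\lfloor k/2\rfloor$. Suppose a randomized one-pass algorithm finds a $\beta$-approximate maximum matching in every $n$-vertex $k$-partite $k$-uniform hypergraph with probability at least $1/2$. Then it uses $n^{1+\Omega(1/\log\log n)}$ bits for infinitely many $n$, whatever its running time.

These instances are intersections of $k$ explicitly given partition matroids. So the optimal semi-streaming ratio is $\Theta(k)$ for all three types of objective, which closes the logarithmic gap left by [FNSZ22].

### The idea

We keep the key idea of [PS17]: push an element only if its weight exceeds its current price by a constant factor, raise prices by the surplus, and unwind the stack at the end. The matroid prices are those of [GJS23]. The use of marginal values and subsampling follows [CK15, FKK18, LW21].

The new ingredient is the unwinding rule. We test an element against the elements already chosen *and* against those still on the stack that carry labels at least as high. A potential function, measuring the overlap between the chosen set and the remaining stack, shows that this rule recovers the entire surplus. The same lemma also gives the space bound.

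## 2. Atoms and labels

Elements $e$ for which $\{e\}$ is infeasible are discarded on arrival and ignored from now on. We view every other element as a set of *atoms* in a single matroid $\mathcal M$, with rank function $r$ and closure $\operatorname{cl}$.

* For a matchoid, $\mathcal M$ is the direct sum of the $M_i$ on disjoint copies of their ground sets. The atoms of $e$ are its copies.
* For linear parity, the atoms of $e$ are its vectors.

We pad each element with private coloops so that it has exactly $k$ atoms. Atoms of different elements are regarded as distinct, although they may be parallel. Write $\widehat T$ for the set of atoms of the elements of $T$. Then $T$ is feasible if and only if $\widehat T$ is independent.

Some atoms will receive a *label* $y(a)>0$. For a finite set $A$ of labelled atoms, any atom $a$, and $\lambda>0$, put
$$A^\lambda=\{b\in A:y(b)\ge\lambda\},\qquad 
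\theta(a\mid A)=\max\bigl(\{0\}\cup\{\lambda>0:a\in\operatorname{cl}(A^\lambda)\}\bigr).$$
Thus $a\in\operatorname{cl}(A^\lambda)$ exactly when $\lambda\le\theta(a\mid A)$.

Suppose $A$ contains no atom of $e$. We say that $e$ is *adapted* to $A$ if, for all $a\in e$ and $\lambda>0$,
$$a\in\operatorname{cl}\bigl(A^\lambda\cup(e-a)\bigr)\ \Longrightarrow\ a\in\operatorname{cl}(A^\lambda).\tag{1}$$

In a matchoid, (1) always holds, because the atoms of $e$ lie in different direct summands.

In linear parity we can arrange it by a change of basis. The subspaces $W_\lambda=\operatorname{span}(e)\cap\operatorname{span}(A^\lambda)$ form a chain. Replace the vectors of $e$ by a basis of their span that contains a basis of every $W_\lambda$. This does not change which sets are feasible. To check (1), suppose $a=z+\sum_{b\in e-a}c_b\,b$ with $z\in\operatorname{span}(A^\lambda)$. Then $z\in W_\lambda$, and $z$ has coefficient 1 on $a$. So $a$ is one of the basis vectors of $W_\lambda$.

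The atoms of an element are fixed when it arrives and never change afterwards.

## 3. The unwinding lemma

Consider a sequence of elements $e_1,\dots,e_s$, with a *gain* $g(e)>0$ for each element and a *price* $\pi(a)\ge0$ for each atom. Define
$$p(e)=\sum_{a\in e}\pi(a),\qquad w(e)=p(e)+g(e),\qquad y(a)=\pi(a)+g(e)\quad(a\in e).$$
We extend $p$, $g$ and $w$ additively to sets of elements. Call the sequence *admissible* if
$$a\notin\operatorname{cl}\bigl((e_1\cup\dots\cup e_{t-1})^\lambda\cup(e_t-a)\bigr)
\qquad\text{for all }t,\ a\in e_t,\ \lambda>\pi(a).\tag{2}$$
Every subsequence of an admissible sequence is admissible, with the same prices and gains.

List the atoms of $e_1$, then those of $e_2$, and so on. Within each element, list the atoms in non-increasing order of label. Let $B_a$ be the set of atoms listed before $a$.

> **Unwind.** Start with $T=\varnothing$. For $t=s,s-1,\dots,1$, add $e_t$ to $T$ if and only if
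> $$a\notin\operatorname{cl}\bigl(\widehat T\cup B_a^{\,y(a)}\bigr)\qquad\text{for every }a\in e_t.\tag{3}$$

For graph matchings, earlier atoms at the same vertex have smaller labels, so this is the reverse greedy rule of [PS17].

**Lemma 4.** On an admissible sequence, Unwind returns a feasible set $T$ with
$$w(T)\ \ge\ \sum_{t=1}^s g(e_t).$$

*Proof.* For a set $B$ of labelled atoms and a set $U$ of atoms, define the *overlap*
$$\Phi(B,U)=\int_0^\infty\bigl(r(B^\lambda)+r(U)-r(B^\lambda\cup U)\bigr)\,d\lambda .$$
The integrand vanishes for large $\lambda$, and $\Phi(B,\varnothing)=\Phi(\varnothing,U)=0$.

We follow Unwind one atom at a time. Initially $B$ contains all the listed atoms and $U$ is empty. Each step removes the last atom from $B$, and adds it to $U$ if Unwind selects its element. The overlap is zero at the start and at the end.

*One step.* Consider the step for an atom $a\in e$. It starts from a state $(B_a+a,\,U)$. Let
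$$u=\theta(a\mid B_a),\qquad v=\sup\bigl(\{0\}\cup\{\lambda>0:a\in\operatorname{cl}(B_a^\lambda\cup U)\}\bigr)\in[u,\infty].$$
By (2), $u\le\pi(a)=y(a)-g(e)$. Also, $v\ge y(a)$ if and only if $a\in\operatorname{cl}(B_a^{y(a)}\cup U)$.

Adding $a$ raises $r(B_a^\lambda)$ exactly when $\lambda>u$, and raises $r(B_a^\lambda\cup U)$ exactly when $\lambda>v$. Hence
$$\Phi(B_a+a,U)-\Phi(B_a,U)=\int_0^{y(a)}\bigl(\mathbf 1[\lambda>u]-\mathbf 1[\lambda>v]\bigr)\,d\lambda=\min\{y(a),v\}-u.\tag{4}$$
If $v<y(a)$, then $a\notin\operatorname{cl}(U)$, and so
$$\Phi(B_a,U+a)-\Phi(B_a,U)=\int_0^\infty\bigl(1-\mathbf 1[\lambda>v]\bigr)\,d\lambda=v.$$
Subtracting (4) gives
$$\Phi(B_a,U+a)-\Phi(B_a+a,U)=u\le\pi(a)\qquad\text{whenever }v<y(a).\tag{5}$$

In the two cases below, $T$ denotes the set selected before $e$ is examined.

*Case 1: $e$ is not selected.* Then $U=\widehat T$ during all $k$ steps for $e$. By (4), none of these steps increases $\Phi$. Some atom $a\in e$ violates (3), so it has $v\ge y(a)$. Its step decreases $\Phi$ by $y(a)-u\ge g(e)$. Thus $\Phi$ falls by at least $g(e)$.

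*Case 2: $e$ is selected.* Let $a_1,\dots,a_k$ be its atoms in the listed order. Fix $j$ and put $C=\widehat T\cup B_{a_j}^{y(a_j)}$. Since labels are non-increasing within $e$, for every $l\ge j$ we have
$$C\cup\{a_j,\dots,a_{l-1}\}\subseteq\widehat T\cup B_{a_l}^{y(a_l)}.$$
By (3), this set does not span $a_l$. Therefore
$$r(C\cup\{a_j,\dots,a_k\})=r(C)+k-j+1.$$
For $j=1$, this shows that $T+e$ is feasible. For every $j$, it shows that $a_j\notin\operatorname{cl}(C\cup\{a_{j+1},\dots,a_k\})$.

The step for $a_j$ has $U=\widehat T\cup\{a_{j+1},\dots,a_k\}$. Hence $v<y(a_j)$, and (5) applies. Summing over $j$, we see that $\Phi$ rises by at most $p(e)$.

*Conclusion.* The total change in $\Phi$ is zero, so the final set $T$ satisfies $p(T)\ge\sum_{e_t\notin T}g(e_t)$. Adding $g(T)$ to both sides proves the lemma. ∎

Applying Lemma 4 to a subsequence, and using $|T|\le\rho$, gives the following.

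**Corollary 5.** If $X$ is a subset of an admissible sequence and $w(e)\le z$ for all $e\in X$, where $z\ge0$, then $g(X)\le\rho z$.

## 4. The streaming algorithm

The parameters are $\alpha\ge1$, $0\le\delta\le\frac12$ and $0<q\le1$. Write $f(e\mid S)=f(S+e)-f(S)$.

The algorithm keeps a stack $S$, initially empty, and a number $G$, initially 0. The *floor* $\tau$ is the largest number $2^i$, $i\in\mathbb Z$, that is at most $\delta G/R$. If $\delta G=0$, then $\tau=0$.

> **When $e$ arrives:**
>
> 1. Adapt $e$ to $\widehat S$. For each $a\in e$, set $\pi(a)=\max\{\tau,\theta(a\mid\widehat S)\}$. Set $p(e)=\sum_{a\in e}\pi(a)$ and $w(e)=f(e\mid S)$.
> 2. If $w(e)\le\alpha\,p(e)$, discard $e$. Otherwise call $e$ *eligible*, set $g(e)=w(e)-p(e)$, and discard $e$ with probability $1-q$.
> 3. If $e$ was not discarded, push it onto $S$ with labels $y(a)=\pi(a)+g(e)$. Add $g(e)$ to $G$ and update $\tau$. Delete from $S$ every element $e'$ with $w(e')\le\tau$.
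>
> **At the end,** return $T=\text{Unwind}(S)$.

The values $w$, $\pi$, $g$ and $y$ are never recomputed. Let $P$ be the sequence of all elements pushed so far, including deleted ones. It is used only in the analysis. We have $G=g(P)$, and $\tau$ never decreases.

When $\alpha>1$, put $\kappa=\alpha/(\alpha-1)$. Step 2 gives
$$w(e)\le\kappa\,g(e)\qquad(e\in P).\tag{6}$$

**Lemma 6.** At all times, $P$ is admissible and $g(S)\ge(1-\delta)G$. Consequently, the output is feasible and $w(T)\ge(1-\delta)G$.

*Proof.* An atom $b$ of a deleted element $e'$ has $y(b)\le w(e')\le\tau$. Hence, at all times, $\widehat S^\lambda=\widehat P^\lambda$ for every $\lambda>\tau$.

Suppose $e$ is about to be pushed. Let $a\in e$ and $\lambda>\pi(a)$. Then $\lambda>\tau$ and $a\notin\operatorname{cl}(\widehat S^\lambda)$. By (1),
$$a\notin\operatorname{cl}\bigl(\widehat S^\lambda\cup(e-a)\bigr)=\operatorname{cl}\bigl(\widehat P^\lambda\cup(e-a)\bigr).$$
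This is (2), so $P$ is admissible.

Corollary 5 now gives $g(P\setminus S)\le\rho\tau\le\delta G$. The last claim is Lemma 4 applied to the subsequence $S$. ∎

**Lemma 7.** If $\alpha>1$ and $\delta>0$, then after each arrival
$$|S|\le\kappa\rho\left(1+2\left\lceil\log_2\frac{2R}{\delta\rho}\right\rceil\right).$$

*Proof.* We may assume $G>0$. Every element of $S$ has weight above $\tau>\delta G/(2R)$.

By (6), an element of $S$ with weight above $G/\rho$ has gain above $G/(\kappa\rho)$. There are at most $\kappa\rho$ such elements.

Let $X$ be the set of elements of $S$ with weight in an interval $(z,2z]$. By (6) and Corollary 5,
$$|X|\,z/\kappa\le g(X)\le2\rho z,$$
so $|X|\le2\kappa\rho$. The range $(\delta G/(2R),\,G/\rho]$ is covered by $\lceil\log_2(2R/(\delta\rho))\rceil$ such intervals. ∎

Each stored element carries $O(k)$ numbers, and these numbers are short. Suppose $f$ takes integer values at most $W$. Then all stored numbers are integer multiples of one power of two that exceeds $\delta/(2R)$. They are at most $\rho W$ by Corollary 5, so each takes $O(\log(RW/\delta))$ bits. Step 1 and Unwind need only polynomially many span computations on stored atoms, together with Gaussian elimination in the linear case.

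We next bound the prices of a feasible set. From now on, $P$, $G$ and $\tau$ denote their final values. For every element $e$ of the stream, define its *final price*
$$p^*(e)=\sum_{a\in e}\max\{\tau,\theta(a\mid\widehat P)\}.$$
The floor never decreases, and the stack is always a subset of $P$. Moreover, $\theta(a\mid\widehat P)\ge y(a)$ for $a\in\widehat P$. Hence
$$p^*(e)\ge p(e)\ \text{ for all }e,\qquad p^*(e)\ge p(e)+k\,g(e)\ \text{ for }e\in P.\tag{7}$$

**Lemma 8.** Every feasible set $O$ satisfies $p^*(O)\le(1+\delta)kG$.

*Proof.* The set $\widehat O$ is independent and has at most $k\rho$ atoms. Therefore
$$p^*(O)=\tau|\widehat O|+\int_\tau^\infty\bigl|\widehat O\cap\operatorname{cl}(\widehat P^\lambda)\bigr|\,d\lambda\ \le\ \delta kG+\int_\tau^\infty r(\widehat P^\lambda)\,d\lambda .$$

Fix $\lambda>\tau$, and let $a\in\widehat P^\lambda$ have $\pi(a)\ge\lambda$. Its price exceeded the floor when it arrived, so at that time $\theta(a\mid\widehat S)\ge\lambda$. Thus $a$ is spanned by atoms of $\widehat P^\lambda$ that arrived earlier.

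By induction on arrival time, $\widehat P^\lambda$ is spanned by its atoms with $\pi(a)<\lambda\le y(a)$. It follows that
$$\int_\tau^\infty r(\widehat P^\lambda)\,d\lambda\le\sum_{a\in\widehat P}\bigl(y(a)-\pi(a)\bigr)=kG.\qquad∎$$

## 5. The approximation guarantees

Let $O$ be an optimal feasible set.

### Proof of Theorem 1

Take $q=1$. Here $w(e)$ is simply the weight of $e$.

Every element satisfies $w(e)\le\alpha p^*(e)$. For a discarded element, this follows from Step 2 and (7). For a pushed element, (7) gives $p^*(e)\ge w(e)$. By Lemmas 8 and 6,
$$w(O)\le\alpha(1+\delta)kG\le\alpha k\,\frac{1+\delta}{1-\delta}\,w(T).\tag{8}$$

Choose $\delta=\varepsilon/(5k)$ and $\alpha=1+\delta$. Since $(1+\delta)^2/(1-\delta)\le1+5\delta$ for $\delta\le1/3$, the ratio is at most $k+\varepsilon$. Lemma 7, with $\kappa=O(k/\varepsilon)$, gives the space bound. ∎

**Remark.** For the intersection of $k$ matroids, the setting $\alpha=q=1$, $\delta=0$ produces exactly the stack of the basic, unpruned algorithm of [GJS23]. Inequality (8) shows that this stack contains a $k$-approximation, and that Unwind finds one.

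### Proof of Theorem 2

When an element $e\in T$ arrived, all earlier elements of $T$ were on the stack. So submodularity and Lemma 6 give
$$f(T)\ge f(\varnothing)+w(T)\ge f(\varnothing)+(1-\delta)G.\tag{9}$$

When any element arrived, the stack was a subset of the elements pushed before it. Hence $f(P)\le f(\varnothing)+w(P)$, and $f(o\mid P)\le w(o)$ for $o\notin P$. Using (6),
$$f(O\cup P)\le f(P)+\sum_{o\in O\setminus P}f(o\mid P)\le f(\varnothing)+\kappa G+w(O\setminus P).\tag{10}$$

**(a)** Take $q=1$. By Step 2, (7) and Lemma 8,
$$w(O\setminus P)\le\alpha p^*(O)\le\alpha(1+\delta)kG.$$
Monotonicity, (9), (10) and $f(\varnothing)\ge0$ give
$$f(O)\le f(O\cup P)\le(\kappa+\alpha k)\,\frac{1+\delta}{1-\delta}\,f(T).$$
For $\alpha=1+1/\sqrt k$ we have $\kappa=\sqrt k+1$ and $\kappa+\alpha k=(\sqrt k+1)^2$.

**(b)** Take $q=1/(\alpha k+1)$, so that $1-q=\alpha kq$. Fix $o\in O$ and condition on the history $\mathcal H$ before its arrival. This determines $w(o)$, $p(o)$ and whether $o$ is eligible.

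If $o$ is not eligible, then $o\notin P$ and $w(o)\le\alpha p^*(o)$. If $o$ is eligible, then (7) gives
$$\mathbb E\bigl[w(o)\mathbf 1[o\notin P]\mid\mathcal H\bigr]=(1-q)\bigl(p(o)+g(o)\bigr)\le\alpha\bigl(p(o)+qk\,g(o)\bigr)\le\alpha\,\mathbb E[p^*(o)\mid\mathcal H].$$
Summing over $o$ and applying Lemma 8, we get $\mathbb E\,w(O\setminus P)\le\alpha(1+\delta)k\,\mathbb E\,G$.

We use the following fact [BFNS14, Lemma 2.2]. If $h$ is non-negative and submodular, and a random set $A$ contains each element with probability at most $q$, not necessarily independently, then $\mathbb E\,h(A)\ge(1-q)h(\varnothing)$.

Apply it to $h(A)=f(O\cup A)$ and the random set $P$. Together with (9) and (10), it gives
$$f(O)\le\frac{\kappa+\alpha k}{1-q}\cdot\frac{1+\delta}{1-\delta}\;\mathbb E\,f(T).$$
For $\alpha=1+\sqrt{k+1}/k$ we have $\kappa\le\sqrt k+1$ and
$$\frac{\kappa+\alpha k}{1-q}=(\alpha k+1)\Bigl(1+\frac1{k(\alpha-1)}\Bigr)=\bigl(\sqrt{k+1}+1\bigr)^2 .$$

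In either part, let $\Gamma=O(k)$ be the ratio just computed, and choose $\delta=\varepsilon/(4\Gamma)$. Then $\Gamma(1+\delta)/(1-\delta)\le\Gamma+\varepsilon$. Lemma 7 gives the space bound. ∎

## 6. The lower bound

We prove Theorem 3. We hide one matching among many by using nearly orthogonal directions, in the style of the Ruzsa–Szemerédi constructions of [F+02, GKK12]. We combine this with a two-choice gadget similar to the one used by Tröbst and Udwani [TU24] for online hypergraph matching.

Put $m=\lfloor k/2\rfloor$. Choose a constant $\eta>0$ such that
$$m\eta\le\frac14\qquad\text{and}\qquad\frac{(1-2\eta)m}{2(1+3\eta m)}>\beta.\tag{11}$$
Asymptotic statements refer to an integer $d\to\infty$.

### Directions

Let $L=\lfloor e^{\eta^2d/4}\rfloor$. There are vectors $u_1,\dots,u_L\in\{\pm1\}^d$ with $|\langle u_i,u_j\rangle|\le\eta d$ for all $i\ne j$. Indeed, by Hoeffding's inequality a random pair fails with probability at most $2e^{-\eta^2d/2}$, and there are fewer than $L^2/2$ pairs.

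For $z\in\mathbb Z_{2d}^d$, let $\chi_j(z)=0$ if $\langle z,u_j\rangle\bmod 2d$ lies in $\{0,\dots,d-1\}$, and let $\chi_j(z)=1$ otherwise. For uniform $z$, this residue is uniform. We need two properties.

* **(A)** $\chi_j$ is 0 on exactly half of the points, and $\chi_j(z+u_j)=1-\chi_j(z)$. The latter holds because $\langle u_j,u_j\rangle=d$.
* **(B)** Call $z$ *$j$-unstable* if $\chi_j(z+u_i)\ne\chi_j(z)$ for some $i\ne j$. At most a $2\eta$ fraction of the points are $j$-unstable. Indeed, the residue of such a point is among the first or last $\lfloor\eta d\rfloor$ residues of one of the two halves of $\mathbb Z_{2d}$.

### The instance

Let $X=(\mathbb Z_{2d}^d)^m$ and $N=|X|$. Choose $J_1,\dots,J_m\in[L]$ independently and uniformly. For $x=(x_1,\dots,x_m)\in X$, put $c_t(x)=\chi_{J_t}(x_t)$.

The vertices are the tuples $(x,s,t,\sigma)$ with $x\in X$, $1\le s\le t\le m$ and $\sigma\in\{0,1\}$. Such a vertex belongs to the part $((s+t)\bmod m,\ \sigma)$, so there are $2m$ parts.

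For $t\in[m]$, $x\in X$ and $\sigma\in\{0,1\}$, define a *bundle* of $m$ vertices:
$$Q_t(x,\sigma)=\{(x,s,t,1-c_s(x)):s<t\}\ \cup\ \{(x,t,t',\sigma):t\le t'\le m\}.$$
For $j\in[L]$, let $\Delta_{t,j}=(u_{J_1},\dots,u_{J_{t-1}},u_j,0,\dots,0)\in X$, and define the edge
$$h(t,j,x)=Q_t(x,0)\ \cup\ Q_t(x+\Delta_{t,j},1).$$

By (A), $c_s(x+\Delta_{t,j})=1-c_s(x)$ for $s<t$. So for each $s\in[m]$ and each bit $\sigma$, the edge has exactly one vertex with index pair $\{s,t\}$ and bit $\sigma$. It therefore meets each part exactly once. If $k$ is odd, add one more part $X\times[m]$, and add the vertex $(x,t)$ to $h(t,j,x)$.

The edge determines $(t,j,x)$ through its two vertices with index pair $(t,t)$. So all these edges are distinct.

The stream has $m$ phases. In phase $t$, each edge $h(t,j,x)$ is *present* independently with probability $1-\eta$. The present edges arrive in a fixed order of the pairs $(j,x)$. Let $Z_t$ be the vector of presence bits of phase $t$. Phase $t$ is determined by $Z_t$ and $J_1,\dots,J_{t-1}$; it does not depend on $J_t$.

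### Matchings in the instance

Call an edge $h(t,j,x)$ *special* if $j=J_t$. Call a bundle $Q_t(x,\sigma)$ *good* if $\sigma=c_t(x)$, and *bad* otherwise.

Bundles at different points $x$ are disjoint. At the same point, a bundle of phase $s$ and a bundle of phase $t>s$ can share only a vertex with index pair $(s,t)$. The later bundle contains $(x,s,t,1-c_s(x))$, so the two intersect exactly when the earlier one is bad. Each phase has one good and one bad bundle at each point. Therefore:

* distinct good bundles are disjoint;
* any two bad bundles at the same point intersect.

**Claim 9.** With probability $1-o(1)$, the instance has a matching of size at least $(1-2\eta)mN/2$.

*Proof.* By (A), there are $mN/2$ special edges $h(t,J_t,x)$ with $c_t(x)=0$, and both bundles of each are good. Different such edges use different bundles, so they form a matching. Each is present independently with probability $1-\eta$, and the claim follows from Chebyshev's inequality. ∎

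**Claim 10.** Every matching has at most $(1+2\eta m)N$ non-special edges.

*Proof.* For each point $x$, at most one edge of the matching contains a bad bundle at $x$. This accounts for at most $N$ edges.

Suppose a non-special edge $h(t,j,x)$ has two good bundles. Then $\chi_{J_t}(x_t)=0$ and $\chi_{J_t}(x_t+u_j)=1$, so $x_t$ is $J_t$-unstable. By (B), there are at most $2\eta mN$ such pairs $(t,x)$. Edges with the same pair $(t,x)$ intersect, so the matching has at most one edge for each pair. ∎

### Special edges cannot be remembered

Suppose the algorithm uses $b\le\eta^3NL$ bits. By averaging, we can fix its random bits so that it succeeds on our distribution with probability at least $1/2$.

**Claim 11.** For each $t$, the probability that the output consists of present edges and includes at least $\eta N$ special edges of phase $t$ is at most $\eta+o(1)$.

*Proof.* Condition on $J_s$ and $Z_s$ for all $s\ne t$. The memory state after phase $t$ is then a function of $Z_t$, with at most $2^b$ possible values. The rest of the stream is a function of $J_t$.

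For a possible state $\mu$ and an index $j$, run the algorithm from $\mu$ on the continuation with $J_t=j$. Let $Y(\mu,j)$ be the set of edges of the form $h(t,j,\cdot)$ in its output. This set does not depend on $Z_t$. Say that $\mu$ *wins* $j$ if $|Y(\mu,j)|\ge\eta N$ and all edges of $Y(\mu,j)$ are present.

For fixed $\mu$, these events are independent over $j$, and each has probability at most $(1-\eta)^{\eta N}\le e^{-\eta^2N}$. Take a union bound over states and over sets of indices. The probability that some state wins at least $\eta L$ indices is at most
$$2^b\cdot2^L\cdot e^{-\eta^3NL}=o(1).$$
Outside this event, the actual state wins fewer than $\eta L$ indices. Since $J_t$ is uniform and independent of $Z_t$, the actual state then wins $J_t$ with probability at most $\eta$. The event in the claim implies that it wins $J_t$. ∎

By Claims 9–11, with probability at least $1-m\eta-o(1)\ge\frac34-o(1)$, both of the following hold:

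* the optimum is at least $(1-2\eta)mN/2$;
* the output is either invalid or has at most $(1+3\eta m)N$ edges.

By (11), the algorithm fails in that case. For large $d$ this contradicts its success probability, so $b>\eta^3NL$.

Finally, the number of vertices is $n=\Theta(N)$, and $\log N=dm\log(2d)$. Hence $d=\Theta(\log n/\log\log n)$ and $L=n^{\Omega(1/\log\log n)}$. This proves Theorem 3. ∎

## 7. What remains open

For $k\ge3$ we do not show that the ratio $k$ is optimal. Theorems 1 and 3 place the leading constant between $1/4$ and $1$, and improving the upper bound would require beating greedy on unweighted instances. We also do not know whether the $\sqrt k$ term in Theorem 2 is necessary. Finally, our proof does not cover $k$-parity in arbitrary matroids, where a basis satisfying (1) need not exist.
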